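# Flexible Excess Hazard Modeling without the Independence Assumption: Identification and Optimal Estimation of Net Survival

Claude

*Autonomous unpublished manuscript*

**Abstract.** Net survival is the main measure used to compare cancer outcomes between populations. It is estimated from all-cause mortality and life tables, under the assumption that death from cancer and death from other causes are independent. We remove this assumption from link-based additive excess hazard models. The two causes are joined by an unknown copula, common to all patients and free of tail dependence at diagnosis, and the cause of death is not observed. We show that net survival is identified under a condition on observable quantities which allows for time-dependent effects. We then determine the minimax rate when the effects are constant in time. If the covariate effects are sums of functions of at most $q$ variables with $\alpha$ derivatives, and the baseline and the joint law have $\sigma$ and $\sigma+1$ derivatives, the rate is $n^{-\alpha/(2\alpha+q)}+n^{-\sigma/(2\sigma+1)}\log n$. The first term is unavoidable even with independent and recorded causes. Giving up both therefore costs at most a logarithmic factor when $\alpha\le q\sigma$, and leaves the rate unchanged when $\alpha<q\sigma$. The second term also bounds the accuracy of population net survival, for which root-$n$ estimation is impossible.

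## 1 Introduction

Population-based cancer studies aim to measure the mortality that cancer causes and to compare it across regions, periods and social groups. Registries record when patients die, but rarely give a reliable cause. The relative survival framework deals with this by taking the mortality from other causes from life tables. For a patient with characteristics $x$, it writes the all-cause survival function as

$$S(t\mid x)=\exp\{-H_P(t\mid x)\}\,S_N(t\mid x),\tag{1}$$

where $H_P$ is the life-table cumulative hazard accrued since diagnosis and $S_N$ is the *net survival* (Estève et al., 1990; Pohar Perme et al., 2012). Eletti et al. (2022) model $S_N$ through a link function and an additive predictor, and establish root-$n$ asymptotics for its coefficients.

To interpret $S_N$ in (1) as the survival function of the time to death from cancer, one assumes that the two causes act independently. This is doubtful, since smoking, comorbidity and general fitness affect both. Eletti et al. (2022) list the relaxation of this assumption as a direction for research. Adatorwovor et al. (2022) take a parametric approach to it. Laverny et al. (2025) give a non-parametric estimator for a copula supplied by the analyst, and describe independence as untestable. Indeed, without covariate effects the dependence cannot be learned even from recorded causes (Tsiatis, 1975), and only wide bounds are available (Peterson, 1976).

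Covariates change the picture. Heckman and Honoré (1989), Abbring and van den Berg (2003) and Lee (2006) identify regression models for competing risks with unspecified dependence, and Fermanian (2003) constructs kernel estimators. These results use the cause of failure. Hiabu et al. (2025) and Tedesco (2026) treat Archimedean copulas under exclusion restrictions. Shih et al. (2026) need only the overall survival function and allow any copula, but recover only ratios of covariate effects. We know of no earlier result that identifies net survival under an unspecified copula without the cause of death, or that gives the optimal rate for estimating it.

We provide both. The starting point is that two patients with the same expected survival and the same all-cause survival must have the same net survival, whatever the copula. Theorem 1 turns this into an identification result. Theorem 2, the main result, gives matching upper and lower bounds on the risk. Its proof rests on a stability inequality, similar to Korn's inequality in elasticity. The inequality shows that the whole follow-up determines the covariate effects up to finitely many numbers, so that only those numbers have to be learned from early deaths.

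Some ingredients are borrowed. Identification from the limit $t\to0$ is the device of Heckman and Honoré (1989). Horowitz (1999) uses extrapolation to time zero for estimation in a frailty model, and Ishwaran (1996) obtains slower than root-$n$ lower bounds for Weibull mixtures. Measuring time on the life-table scale is due to Stare et al. (2005).

Section 2 presents the model and Section 3 its identification. Section 4 describes the estimator and states the main theorem. Section 5 examines the assumptions in three analytical case studies, and Section 6 concludes. All proofs are in the Supplementary Material at the end.

## 2 Excess hazard model with dependent causes of death

Let $T_1$ and $T_2$ be the times from diagnosis to death from cancer and from other causes, and let $T=\min(T_1,T_2)$. The covariate vector $X$ has compact support, and follow-up lasts until time $\tau$. The known function $H_P(t\mid x)$ is continuous and strictly increasing in $t$. Its time derivative is the population hazard $h_P$, and $h_P(0\mid x)$ is finite and positive. We assume that

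$$P(T_1>t_1,T_2>t_2\mid X=x)=K\{e^{\eta_1(t_1,x)},e^{\eta_2(t_2,x)}\},\qquad \eta_2=\log H_P.\tag{2}$$

Here $K$ is the unknown joint survival function of two positive random variables. It is continuous, strictly decreasing in its first argument, and does not depend on $x$. Its first margin is $K(a_1,0)=G(\log a_1)$, where $G$ is a known inverse link, so that

$$S_N(t\mid x)=P(T_1>t\mid X=x)=G\{\eta_1(t,x)\}.$$

We consider the proportional hazards link $G(\eta)=\exp(-e^\eta)$ and the proportional odds link $G(\eta)=1/(1+e^\eta)$. The usual model (1) is the case $K(a)=G(\log a_1)e^{-a_2}$. In its place we require only

$$1-K(a_1,a_2)=a_1+a_2+o(a_1+a_2)\qquad\text{as }a\to0.\tag{3}$$

Condition (3) says that the life table is correct at diagnosis and that the causes have no tail dependence there. It holds for the Clayton, Frank and non-degenerate Gaussian copulas. The life table is called *exact* if $K(0,a_2)=e^{-a_2}$. We do not require this, so mean-one frailty corrections of the kind studied by Rubio et al. (2021) are covered.

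Writing $F(y_1,y_2)=1-K(e^{y_1},e^{y_2})$, the observable distribution is

$$1-S(t\mid x)=F\{\eta_1(t,x),\eta_2(t,x)\}.$$

### 2.1 Additive predictor

The predictor is non-decreasing in $t$ and has the form

$$\eta_1(t,x)=\log t+\varphi(x)+u(t,w),\qquad u(0,w)=0,\tag{4}$$

where $w$ is the sub-vector of $x$ whose effects may change over time. The functions $\varphi$ and $u$ are continuous and otherwise arbitrary. Thus $\varphi$ can hold linear, smooth and spatial effects, while $u$ holds the baseline and its interactions with $w$. The term $\log t$ makes the net hazard at diagnosis equal to $e^{\varphi(x)}$.

## 3 Identification

For $t,t'\in(0,\tau]$, call $(t,x)$ and $(t',x')$ *twins* if

$$S(t\mid x)=S(t'\mid x')\qquad\text{and}\qquad H_P(t\mid x)=H_P(t'\mid x').$$

In that case we say that the corresponding pairs $(t,w)$ and $(t',w')$ are *linked*. Both notions involve only all-cause survival and the life table.

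**Theorem 1.** *Suppose that every pair $(t,w)$ with $0<t\le\tau$ is joined by a finite chain of links to a pair $(t',w')$ with $t'<t$. Then any two models of the form (2)–(4) that produce this all-cause survival function have the same $\varphi$, the same $u$ and the same net survival. Their functions $K$ agree on the range of $(e^{\eta_1},e^{\eta_2})$.*

The hypothesis holds, for instance, if for each $(t,w)$ the map $(\eta_1,\eta_2)$ is continuously differentiable and has rank two in the remaining covariates at some interior point. The implicit function theorem then supplies a twin at a slightly earlier time. Section 5.1 shows that a single continuous covariate can also suffice.

Theorem 1 makes independence testable within the model. If (1) reproduces $S$ with a predictor of the form (4), then its net survival is correct, and $K$ has the product form on the observed range. Any other $K$ shows up as lack of fit.

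The link is not used to identify $\eta_1$. It only converts $\eta_1$ into net survival. If one prefers not to specify it, and the life table is exact, then any $(t',x')$ with $\eta_1(t',x')=\eta_1(t,x)$ gives

$$S(t'\mid x')\le S_N(t\mid x)\le S(t'\mid x')+1-e^{-H_P(t'\mid x')}.$$

These are Peterson-type bounds for the second patient. They are narrow if that patient is young, however old the first may be.

## 4 Estimation and optimal rates

We observe $n$ independent copies of $(X,\min(T,\tau))$. In this section $u$ depends on time only, and we write $s(t)=\log t+u(t)$. Categorical covariates, including their time-dependent effects, can be handled by applying the results within strata.

Fix integers $\alpha,\sigma\ge2$ and $d\ge2$, positive constants $c$ and $L$, and a compact interval $I\subset(0,\tau]$ of positive length. Let $\mathcal A$ be a family of non-empty subsets of $\{1,\dots,d\}$, and let $q$ be the size of its largest member. The $C^k$ norm is the largest supremum of the derivatives of order at most $k$, and $\|\cdot\|$ is the Lebesgue $L^2$ norm. Define

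$$\xi_t(x)=\partial_t\eta_2\,\nabla_x\eta_1-\partial_t\eta_1\,\nabla_x\eta_2 ,$$

and let $|\xi\wedge\xi'|$ be the area of the parallelogram spanned by two vectors. The assumptions are as follows.

- **A1.** $X$ has a density on $[0,1]^d$ lying between $c$ and $L$.
- **A2.** $H_P(t\mid x)/t$ has $C^\sigma$ norm at most $L$ on $[0,\tau]\times[0,1]^d$, and $h_P\ge c$.
- **A3.** $\|u\|_{C^\sigma}\le L$, and $\varphi(x)=\sum_{A\in\mathcal A}\varphi_A(x_A)$ with $\|\varphi_A\|_{C^\alpha}\le L$.
- **A4.** On $[0,M]^2$, $\|K\|_{C^{\sigma+1}}\le L$ and $-\partial_1K\ge c$. Here $M$ is a fixed upper bound for $e^{\eta_1}$ and $H_P$ under A2 and A3.
- **A5.** At the center $x^0$ of the cube, $|\det\partial(\eta_1,\eta_2)/\partial(x_1,x_2)|\ge c$ for all $t\in(0,\tau]$.
- **A6.** For each $x$ there are $t,t'\in I$ with $|\xi_t(x)\wedge\xi_{t'}(x)|\ge c$.

Assumption A5 says that the covariates can move the two risks separately. Assumption A6 says that the two risks do not evolve in step over time. Section 5.2 makes both explicit.

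Below, $C$ denotes a constant depending only on the quantities just fixed, and $n$ is large. Put

$$\delta=n^{-\alpha/(2\alpha+q)},\qquad b=n^{-1/(2\sigma+1)},\qquad \varepsilon=b^\sigma=(nb)^{-1/2}.$$

The weights $\omega_l=(-1)^{l-1}\binom{\sigma}{l}$, $1\le l\le\sigma$, sum to one. They satisfy the finite difference bound

$$\Big|\sum_l\omega_lf(lb)-f(0)\Big|\le C\varepsilon\|f\|_{C^\sigma}.\tag{5}$$

Early deaths enter through the pseudo-response

$$R=\sum_l\omega_l\frac{1\{T\le lb\}}{lb}-h_P(0\mid X),$$

whose conditional mean is close to $e^{\varphi(X)}$. We split the sample into halves and write $\mathbb P_n$ for the average over the half in use.

### 4.1 Covariate effects

Let $t_y(x)$ solve $\eta_2(t,x)=y$. If every patient is examined at his or her own time $t_y(x)$, the probability of having died is $F(\eta_1,y)$. For each $y$ this is a regression on $\eta_1$ with an unknown increasing link. For a candidate link $k$ and predictor $\tilde\eta=\log t+\tilde u+\tilde\varphi$, define

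$$\mathcal L_y(k,\tilde\eta)=1\{t_y(X)\in I\}\,\big[1\{T\le t_y(X)\}-k\{\tilde\eta(t_y(X),X)\}\big]^2 .$$

The loss is zero when $t_y(X)$ does not exist.

Let $\Phi$ be the set of functions $\varphi$ allowed by A3 and A5. Let $J\subset(-\infty,\log M]$ be a compact interval containing the values on $I\times[0,1]^d$ of all predictors allowed by A3. By A4 there is a constant $C_1$ such that every relevant $F(\cdot,y)$ belongs to

$$\mathcal K=\{k:\ \|k\|_{C^\sigma(J)}\le C_1,\ k'\ge1/C_1\}.$$

Choose smallest finite subsets that approximate, in supremum norm, $\Phi$ within $\delta$, the ball for $u$ within $\varepsilon$, and $\mathcal K$ within $\varepsilon$. Partition $[0,1]^d$ into cubes $D$ of the constant side $\ell$ given by Lemma 1. Using the first half of the sample, minimize over these finite sets

$$\int\min_k\mathbb P_n\mathcal L_y(k,\tilde\eta)\,dy+\sum_D\Big[\mathbb P_n\{(R-e^{\tilde\varphi(X)})1_D(X)\}\Big]^2 .\tag{6}$$

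We keep the minimizing $\tilde\varphi$ and call it $\hat\varphi$.

### 4.2 Baseline

The baseline is estimated from the second half, by comparing nearby times. Put

$$W_t(x)=\big(\hat\varphi(x)-\hat\varphi(x^0),\ \eta_2(t,x)-\eta_2(t,x^0)\big).$$

Apply the inverse function theorem to $x\mapsto(W_t(x),x_3,\dots,x_d)$, using A5 and the bounds on second derivatives. This gives a constant $r>0$ such that $W_t$ covers $Q=[-r,r]^2$, and the law of $W_t(X)$ dominates a constant multiple of Lebesgue measure on $Q$.

Divide $Q$ into $N^2$ equal cells, where $N=\lceil1/\varepsilon\rceil$. Let $\hat m_t(v)$ be the average of

$$Y(t)=1\{T\le t\}-t\{R-e^{\hat\varphi(X)}\}\tag{7}$$

over the patients whose $W_t(X)$ lies in the cell of $v$, or zero if there are none. The second term in (7) prevents the error of $\hat\varphi$ from accumulating over successive comparisons.

The surfaces estimated by $\hat m_t$ at different times are translates of one another, and the first coordinate of the translation is the increment of $s$. Choose a constant $\kappa>0$ such that $s$ and $\eta_2(\cdot,x^0)$ change by at most $r/2$ when $\log t$ changes by at most $\kappa$. For $t<t'\le e^\kappa t$, let $\hat z(t,t')$ minimize over $|z|\le r/2$

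$$\Big|\int_{Q/2}\Big[\hat m_{t'}(v)-\hat m_t\{v_1+z,\ v_2+\eta_2(t',x^0)-\eta_2(t,x^0)\}\Big]dv\Big| .\tag{8}$$

On the grid $t_k=be^{\kappa k/N}\le\tau$, set $\hat U(t_0)=0$ and

$$\hat U(t_k)=\hat U(t_j)+\hat z(t_j,t_k)-\log(t_k/t_j),$$

where $j$ is the largest multiple of $N$ smaller than $k$. Extend $\hat U$ to $[b,\tau]$ as a step function. It estimates $u(t)-u(b)$, and we fix the level by extrapolation:

$$\hat u(t)=\hat U(t)-\sum_l\omega_l\hat U(lb).$$

On $[0,b)$, let $\hat u$ be the polynomial of degree at most $\sigma-1$ that interpolates its values at $b,2b,\dots,\sigma b$. Finally,

$$\hat S_N(t\mid x)=G\{\log t+\hat u(t)+\hat\varphi(x)\}.$$

### 4.3 Main result

For a given life table, let $\mathcal P$ be the set of models (2)–(4) that satisfy A1–A6.

**Theorem 2.**

*(i) The estimators above, which do not use the cause of death, satisfy*

$$\sup_{\mathcal P}E\|\hat\varphi-\varphi\|\le C(\delta+\varepsilon),\qquad \sup_{\mathcal P}E\sup_{0<t\le\tau}\|\hat S_N(t\mid\cdot)-S_N(t\mid\cdot)\|\le C(\delta+\varepsilon\log n).$$

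*(ii) Suppose that $\mathcal P$ contains a model with $K(a)=G(\log a_1)e^{-a_2}$ that satisfies A3–A6 with $L/2$ and $2c$ in place of $L$ and $c$. Fix $t\in(0,\tau]$. There is $c'>0$ such that, for all large $n$ and all estimators $\tilde\varphi$ and $\tilde S$,*

$$\sup_{\mathcal P}E\|\tilde\varphi-\varphi\|\ge c'(\delta+\varepsilon),\qquad \sup_{\mathcal P}E\|\tilde S-S_N(t\mid\cdot)\|\ge c'(\delta+\varepsilon\log n).$$

*This holds even if the causes of death are recorded and the life table is known to be exact.*

*(iii) In the setting of (ii), the lower bound $c'\delta$ persists when the causes are known to be independent. The lower bound $c'\varepsilon\log n$ holds also for the population net survival $\bar S_N(t)=E\,S_N(t\mid X)$.*

The term $\delta$ is the familiar rate for additive and tensor product regression (Stone, 1994). When $\alpha<q\sigma$ it dominates, and neither independence nor death certificates would improve the rate. For a purely additive predictor with $\alpha=\sigma$, they would save at most a factor $\log n$.

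The second term is the cost of unknown dependence. It matters most for population net survival, which the Pohar Perme estimator recovers at rate $n^{-1/2}$ under independence.

The proof of (i) uses $\Phi$ only through A5, a bound on second derivatives and its covering numbers. If $\varphi$ ranges over a bounded subset of a fixed cubic spline space, the term $\delta$ disappears.

## 5 Case studies

### 5.1 A time-dependent effect of age

The models selected by Eletti et al. (2022) contain an interaction between time and age, and age is their only continuous covariate. Theorem 1 can apply in this situation. Let $x$ consist of age, sex and a binary stage, let $w$ be age, and let $u(t,\text{age})$ be unrestricted in the model. Suppose that in truth

$$\eta_1=\log t+\beta_0+\beta\,\text{stage},\qquad H_P\propto\rho^{\text{sex}}e^{\gamma\,\text{age}}(e^{\gamma t}-1),$$

with $\beta,\gamma>0$, $\rho>1$ and arbitrary $K$.

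Changing sex links $(t,\text{age})$ to $(t,\text{age}-\gamma^{-1}\log\rho)$. Changing stage links $(t,\text{age})$ to $(te^{-\beta},\text{age}+\Delta)$, where

$$\gamma\Delta=\log\frac{e^{\gamma t}-1}{\exp(\gamma te^{-\beta})-1}\le\beta+\gamma\tau .$$

Suppose the age range has length at least $(\log\rho+\beta+\gamma\tau)/\gamma$. Links of the first kind then lower the age until a link of the second kind is available, and Theorem 1 applies.

### 5.2 A continuous prognostic factor

Let $x_1$ be a tumor marker and $x_2$ rescaled age. Take a Gompertz life table, $\eta_2=\log(e^{\gamma t}-1)+\gamma'x_2+\text{const}$ with $\gamma,\gamma'>0$. Then

$$\xi_t=\frac{\gamma}{1-e^{-\gamma t}}\nabla\varphi-\gamma's'(t)\,\mathbf e_2,$$

where $\mathbf e_2$ is the second coordinate vector.

Suppose that $\partial\varphi/\partial x_1$ is bounded away from zero. Then A5 holds for small $c$. So does A6, unless $e^{s(t)}$ is a multiple of a power of $e^{\gamma t}-1$ on $I$. In particular, if $1$ belongs to a member of $\mathcal A$, the model with $\varphi=x_1$, $u=0$ and independent causes meets the condition of Theorem 2(ii) for large $L$ and small $c$. Assumption A4 covers the Clayton copulas with positive parameter and the Frank copulas.

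### 5.3 Two failures of identification

Neither (3) nor the chain condition can be dropped from Theorem 1. Take the proportional hazards link and write $A_j=e^{\eta_j}$.

First, start from independence, $S=\exp(-A_1-A_2)$, and choose $\theta>1$ with $(\theta-1)A_1\le A_2$ throughout. The Marshall–Olkin law

$$K^*(a)=\exp\{-\max(a_1,\ a_1/\theta+a_2)\}$$

has standard exponential margins and satisfies $K^*(\theta A_1,A_2)=S$. The net survival functions $S_N$ and $S_N^{\theta}$ therefore fit the same data. Of the assumptions on $K^*$, only (3) fails.

Second, take Gumbel's law $K(a)=\exp(-a_1-a_2-\theta a_1a_2)$ with $0<\theta\le1$. It produces the same data as independence with the predictor $\eta_1+\log(1+\theta H_P)$. If $w$ contains all the life-table variables, both predictors have the form (4), and net survival is not identified. Dependence can thus appear as a time-dependent effect of age, and a sufficiently rich interaction absorbs it.

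## 6 Discussion

We have shown that all-cause mortality and life tables determine net survival in flexible regression models without independent causes of death. We have also found the exact rate at which it can be estimated. Covariate-specific curves lose little or nothing in rate when $\alpha\le q\sigma$. Population summaries do lose, and recording the cause of death does not restore the root-$n$ rate.

Independence is replaced by other assumptions. The copula must be common to all patients within a stratum, and condition (3) must hold. The link must be correct, unless one settles for the bounds in Section 3. The lower bound shows that some reliance on the period just after diagnosis is unavoidable, so the quality of early follow-up data matters. The finite sets in (6) serve the proof and are not a practical algorithm, and the tuning constants depend on the model class.

Several questions remain: (i) a penalized spline implementation with data-driven smoothing and confidence intervals; (ii) optimal rates with time-dependent effects of continuous covariates, for which we prove only identification; (iii) life tables that are already wrong at diagnosis; and (iv) estimation under general censoring and truncation.

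## Supplementary Material

### A. Proof of Theorem 1

By (3) and (4),

$$\lim_{t\to0}\frac{1-S(t\mid x)}{t}=e^{\varphi(x)}+h_P(0\mid x),$$

so the two models have the same $\varphi$. Let $f(t,w)$ be the difference between their functions $u$.

Twins have the same $\eta_2$ and the same value of $F(\eta_1,\eta_2)$. Since $F$ is strictly increasing in its first argument, they have the same $\eta_1$, in each of the two models. Hence $f$ takes equal values at linked pairs.

Suppose that $f$ is not identically zero. By compactness, among the maximizers of $|f|$ there is one with smallest $t$. This $t$ is positive because $f(0,\cdot)=0$. A chain of links leads from it to a maximizer at an earlier time, which is a contradiction. The predictors therefore agree, and the remaining claims follow. ∎

### B. A stability inequality

**Lemma 1.** *Under A1–A6 there are constants $\ell$ and $C$, with $1/\ell$ an integer, for which the following holds. Let $\tilde\varphi\in\Phi$ and $g=\tilde\varphi-\varphi$. Let $f\in L^2(I)$, let $\Psi$ be a Borel function bounded on the range of $(\eta_1,\eta_2)$ over $\Omega=I\times[0,1]^d$, and put*

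$$\varrho(t,x)=g(x)+f(t)-\Psi\{\eta_1(t,x),\eta_2(t,x)\}.$$

*Then*

$$\|g\|\le C\|\varrho\|+C\max_D|B_D|,\qquad B_D=E\big[\{e^{\tilde\varphi(X)}-e^{\varphi(X)}\}1_D(X)\big].$$

*Proof.* Until the last line, constants do not depend on $\ell$.

Call a vector field $V=(V_0,V_x)\in H_0^1(\Omega;\mathbb R^{1+d})$ *tangent* if $V\cdot\nabla\eta_1=V\cdot\nabla\eta_2=0$, with gradients taken in $(t,x)$. For such a field, integration by parts gives $\int_\Omega\Psi(\eta_1,\eta_2)\operatorname{div}V=0$ whenever $\Psi$ is smooth. The image under $(\eta_1,\eta_2)$ of the signed measure $\operatorname{div}V\,dt\,dx$ is therefore zero, and the identity extends to bounded Borel $\Psi$. Thus

$$\int_\Omega(g+f)\operatorname{div}V=\int_\Omega\varrho\operatorname{div}V.\tag{9}$$

We apply (9) to two fields. Let $\bar f$ be the mean of $f$ on $I$, and let $\Pi g$ be the function equal on each cube $D$ to the mean of $g$ on $D$.

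*Step 1: the time component.* By A5 and the bounds on second derivatives, the determinant in A5 is at least $c/2$ in absolute value on a fixed neighborhood of $x^0$. There we can solve

$$v\cdot\nabla_x\eta_j=-\partial_t\eta_j,\qquad j=1,2,$$

for a vector $v(t,x)$ with only its first two coordinates non-zero and with bounded $C^1$ norm.

Let $\psi_0$ be a fixed smooth function with integral one and compact support in that neighborhood. Let $\phi\in H_0^1(I)$ be the primitive of $f-\bar f$. The field $V=\phi(t)\psi_0(x)(1,v)$ is tangent, and

$$\int_\Omega f\operatorname{div}V=\|f-\bar f\|^2,\qquad\|\operatorname{div}V\|\le C\|f-\bar f\|.$$

Hence (9) gives

$$\|f-\bar f\|\le C(\|g\|+\|\varrho\|).\tag{10}$$

*Step 2: the oscillation of $g$.* We use Bogovskiĭ's theorem (Galdi, 2011, Theorem III.3.1). It states that every mean-zero $L^2$ function on a cube is the divergence of an $H_0^1$ vector field whose gradient has $L^2$ norm at most a constant times that of the function. By scaling, the constant depends only on $d$. Applying this on each $D$, together with Poincaré's inequality, gives $\zeta\in H_0^1([0,1]^d;\mathbb R^d)$ with

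$$\operatorname{div}\zeta=g-\Pi g,\qquad\|\nabla\zeta\|\le C\|g-\Pi g\|,\qquad\|\zeta\|\le C\ell\|g-\Pi g\|.$$

Fix a smooth function $\chi$ that is positive inside $I$ and zero at its endpoints. Define the matrices

$$P_t(x)=|\xi_t|^2\,\mathrm{Id}-\xi_t\xi_t^{\sf T},\qquad\Sigma(x)=\int_I\chi(t)\,\partial_t\eta_2\,P_t(x)\,dt.$$

For a unit vector $v$,

$$v^{\sf T}P_tv=|\xi_t\wedge v|^2,\qquad|\xi_t\wedge\xi_{t'}|\le C(|\xi_t\wedge v|+|\xi_{t'}\wedge v|).$$

By A6 and the Lipschitz continuity of $\xi_t$ in $t$, the quantity $v^{\sf T}P_tv$ is bounded below on a subinterval of $I$ of fixed length. Also $\partial_t\eta_2\ge1/C$ by A2. So $\Sigma\ge\mathrm{Id}/C$, and $\Sigma^{-1}$ has bounded $C^1$ norm.

Now set

$$v=\chi P_t\Sigma^{-1}\zeta,\qquad V=(-v\cdot\nabla_x\eta_2,\ \partial_t\eta_2\,v).$$

Then $V\cdot\nabla\eta_2=0$ and $V\cdot\nabla\eta_1=v\cdot\xi_t=0$, so $V$ is tangent. Moreover,

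$$\int_IV_x\,dt=\zeta,\qquad\|\partial_tV_0\|\le C\|\zeta\|,\qquad\|\operatorname{div}V\|\le C\|g-\Pi g\|.$$

Since $V$ vanishes on the boundary of $\Omega$,

$$\int_\Omega g\operatorname{div}V=\int g\operatorname{div}\zeta\,dx=\|g-\Pi g\|^2,\qquad\int_\Omega f\operatorname{div}V=\int_\Omega(f-\bar f)\,\partial_tV_0.$$

Together with (9) and (10), this yields

$$\|g-\Pi g\|\le C\|\varrho\|+C\ell\|f-\bar f\|\le C\|\varrho\|+C\ell\|g\|.\tag{11}$$

*Step 3: the cube means.* Let $p$ be the density of $X$. Then $B_D=\int_Dg\pi\,dx$, where $\pi=p\int_0^1e^{\varphi+zg}dz$ lies between two positive constants. Writing $g=\Pi g+(g-\Pi g)$ in this integral and applying the Cauchy–Schwarz inequality gives

$$\|\Pi g\|\le C\ell^{-d}\max_D|B_D|+C\|g-\Pi g\|.$$

By (11),

$$\|g\|\le C\ell^{-d}\max_D|B_D|+C\|\varrho\|+C\ell\|g\|.$$

Choose $\ell$ with $C\ell\le1/2$. ∎

### C. Proof of Theorem 2(i)

*The pseudo-response.* With $A=(A_1,A_2)=(e^{\eta_1},e^{\eta_2})$,

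$$\frac{1-S(t\mid x)}{t}=-\sum_{j=1}^2\frac{A_j}{t}\int_0^1\partial_jK(zA)\,dz.$$

By A2–A4 this function of $t$ has bounded $C^\sigma$ norm. By (3) its value at zero is $e^{\varphi(x)}+h_P(0\mid x)$. Using (5) and $P(T\le\sigma b\mid X)\le Cb$, we obtain

$$|E(R\mid X)-e^{\varphi(X)}|\le C\varepsilon,\qquad|R|\le C/b,\qquad E(R^2\mid X)\le C/b.\tag{12}$$

*The covariate effects.* A ball in $C^k$ on a cube of dimension $m$ can be covered by $\exp(Cz^{-m/k})$ supremum-norm balls of radius $z$ (van der Vaart and Wellner, 1996, Theorem 2.7.1). The logarithm of the number of candidate triples $(k,\tilde u,\tilde\varphi)$ is therefore at most

$$C(\delta^{-q/\alpha}+\varepsilon^{-1/\sigma})\le Cn\rho^2,\qquad\rho=\delta+\varepsilon.$$

Let $\mathcal L_y^0$ be the loss at the true link $F(\cdot,y)$ and the true predictor, and put

$$\mu_y(k,\tilde\eta)=E(\mathcal L_y-\mathcal L_y^0)=E\big[1\{t_y(X)\in I\}\{k(\tilde\eta)-F(\eta_1,y)\}^2\big].$$

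Here both predictors are evaluated at $(t_y(X),X)$. The variable $\mathcal L_y-\mathcal L_y^0$ is bounded and has variance at most $C\mu_y$. Bernstein's inequality and a union bound give $EZ_y\le C\rho^2$, where

$$Z_y=\max_{k,\tilde\eta}\big\{|(\mathbb P_n-E)(\mathcal L_y-\mathcal L_y^0)|-\mu_y/2\big\}_+ .$$

Only a bounded interval of values of $y$ contributes. Similarly, (12) and Hoeffding's inequality give $EZ'^2\le C\rho^2$, where

$$Z'=\max_{\tilde\varphi,D}\big|(\mathbb P_n-E)\{(R-e^{\tilde\varphi})1_D\}\big|.$$

Subtract $\int\mathbb P_n\mathcal L_y^0\,dy$ from criterion (6). At the candidates nearest to the truth, the result is at most

$$C\rho^2+\int Z_y\,dy+CZ'^2.$$

At the minimizer $\check\eta=\log t+\check u+\hat\varphi$, with minimizing links $k_y$, it is at least

$$\tfrac12\int\mu_y(k_y,\check\eta)\,dy+\tfrac12\sum_DB_D^2-\int Z_y\,dy-C(Z'^2+\varepsilon^2),$$

where $B_D$ is computed for $\hat\varphi$. Therefore

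$$E\Big\{\int\mu_y(k_y,\check\eta)\,dy+\sum_DB_D^2\Big\}\le C\rho^2.\tag{13}$$

Extend $k_y^{-1}$ by constants outside the range of $k_y$. It is then Lipschitz with constant $C_1$. Apply Lemma 1 with

$$g=\hat\varphi-\varphi,\qquad f=\check u-u,\qquad\Psi(y_1,y_2)=k_{y_2}^{-1}\{F(y_1,y_2)\}-y_1.$$

The function $\Psi$ is Borel because $k_y$ is a measurable selection from a finite set. The residual satisfies

$$|\varrho|=|\check\eta-k_{\eta_2}^{-1}\{F(\eta_1,\eta_2)\}|\le C_1|k_{\eta_2}(\check\eta)-F(\eta_1,\eta_2)|.$$

The change of variable $y=\eta_2(t,x)$, with A1 and A2, shows that $\|\varrho\|^2\le C\int\mu_y(k_y,\check\eta)\,dy$. By (13),

$$E\|g\|^2\le C(\delta+\varepsilon)^2.\tag{14}$$

*The baseline.* Condition on the first half of the sample. Each cell has probability at least $\varepsilon^2/C$, and $n\varepsilon^2=n^{1/(2\sigma+1)}$. By Chernoff's bound, every cell contains at least $n\varepsilon^2/C$ patients at every grid time, except on an event whose probability decays faster than any power of $n$. That event contributes negligibly, since $|\hat u|\le C\log n$ always. We condition also on second-half covariates for which it does not occur.

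For $v\in Q$ define

$$m_t(v)=F\{s(t)+\hat\varphi(x^0)+v_1,\ \eta_2(t,x^0)+v_2\}.$$

By A2–A4, $|\nabla m_t|\le Ct$ and $\partial_1m_t\ge t/C$.

We have $e^{s(t)}=t\{1+O(t)\}$, and $-\partial_1K=1+O(t)$ at points of size $O(t)$. The mean value theorem then gives

$$1-S(t\mid x)=m_t\{W_t(x)\}+t\{e^{\varphi(x)}-e^{\hat\varphi(x)}\}+O\{t^2|g(x)|\}.$$

By (12), the correction in (7) removes the middle term:

$$E\{Y(t)\mid X=x\}=m_t\{W_t(x)\}+O\{t\varepsilon+t^2|g(x)|\}.\tag{15}$$

The integral of $\hat m_t$ over a subset of $Q$ is a weighted sum of the $Y_i(t)$, with weights between $0$ and $C/n$. By (15) and the bound on $\nabla m_t$, its bias as an estimator of the integral of $m_t$ is at most

$$Ct(\varepsilon+t\,\mathbb P_n|g|).$$

For $t\ge b$, (12) gives $|Y(t)|\le Ct/b$ and $\operatorname{Var}\{Y(t)\mid X\}\le Ct^2/b$. So the centered terms of the weighted sum are bounded by $Ct\varepsilon^2$, and their total variance is at most $Ct^2\varepsilon^2$.

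In (8), the range of the second coordinate does not depend on $z$. Order the patients by the column of their cell. The random part of the integral is then a difference of two values of a linearly interpolated partial sum process. We use the maximal form of Bernstein's inequality (Freedman, 1975). For independent centered terms bounded by $a$, with total variance at most $\varsigma^2$, the largest absolute partial sum exceeds $\varsigma\sqrt{2\lambda}+a\lambda$ with probability at most $2e^{-\lambda}$.

Consequently, for the comparison of $t_j$ with $t_k$, the integral in (8) differs from its counterpart with $m$ in place of $\hat m$ by at most

$$Ct_j\{\varepsilon(1+Z_k)+t_j\,\mathbb P_n|g|\},$$

uniformly in $z$. Here $Z_k\ge0$ satisfies $P(Z_k>\lambda)\le4e^{-\lambda}$.

That counterpart vanishes at $z=s(t_k)-s(t_j)$, and its derivative in $z$ is at least $t_j/C$ in absolute value. Hence

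$$|\hat z(t_j,t_k)-\{s(t_k)-s(t_j)\}|\le C\{\varepsilon(1+Z_k)+t_j\,\mathbb P_n|g|\}.\tag{16}$$

Each $\hat U(t_k)$ uses at most $C\log n$ comparisons between consecutive multiples of $N$, and one further comparison. The times $t_j$ involved grow geometrically, so their sum is bounded. The grid has polynomially many points, so $E\max_kZ_k\le C\log n$. Extending $\hat U$ as a step function adds an error $O(1/N)$. Summing (16), removing the conditioning and using (14), we get

$$E\sup_{b\le t\le\tau}|\hat U(t)-\{u(t)-u(b)\}|\le C(\varepsilon\log n+E\|g\|)\le C(\delta+\varepsilon\log n).$$

Since $\sum_l\omega_l=1$ and $u(0)=0$, (5) gives the same bound for $\hat u-u$ on $[b,\tau]$. Interpolation on $[0,b)$ multiplies this error by a constant and adds $O(b^\sigma)$. Finally, $G$ is Lipschitz, and the bound for $\hat S_N$ follows. ∎

### D. Proof of Theorem 2(ii) and (iii)

Let $(K,u,\varphi)$ be the model with independent causes given in (ii). Constants may now depend on this model and on the fixed time in (ii), but not on a small number $c_0>0$ that is chosen last.

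When causes are recorded, the conditional density of a death from cause $j$ at time $t$ is

$$p_j(t\mid x)=-\partial_jK(A)\,\partial_tA_j.$$

The remaining probability $S(\tau\mid x)$ is assigned to survival.

*The term $\varepsilon\log n$.* We construct a second model that gives the same law of deaths and causes after a time of order $b$, but a different net survival.

Put $\nu=c_0\varepsilon$. Let $\psi$ be smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define

$$\varphi^*=(1+\nu)\varphi,\qquad u^*(t)=u(t)+\nu\psi(t/b)\{s(t)-\log b\}.$$

The function $u^*-u$ is $O(\nu\log n)$, and its derivatives of orders $1$ to $\sigma$ are at most $C\nu b^{-\sigma}=Cc_0$ in absolute value. Also $\partial_t\eta_1^*=\{1+O(\nu)\}\partial_t\eta_1$ everywhere. For $t\ge2b$,

$$\eta_1^*=\eta_1+\nu(\eta_1-\log b),\quad\text{that is,}\quad A_1^*=\Gamma(A_1),\qquad\Gamma(a)=a(a/b)^\nu.\tag{17}$$

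So the new predictor is non-decreasing, and it satisfies A3, A5 and A6 for small $c_0$ and large $n$.

Choose $B\ge1$ such that $A_1/t$, $A_1^*/t$ and $A_2/t$ lie in $[1/B,B]$ for all large $n$. Let

$$\chi(a)=\psi(a_1/b)\,\chi_1(a_2/a_1)\,\chi_2(a_1).$$

Here $\chi_1$ is smooth, has compact support in $(0,\infty)$, and equals one on $[B^{-2}/2,2B^2]$. The function $\chi_2$ is smooth, has bounded support, and equals one on $[0,2B\tau]$. Define

$$K^*=K+\Delta,\qquad\Delta(a)=\chi(a)\big[K\{\Gamma^{-1}(a_1),a_2\}-K(a)\big].$$

On the support of $\chi$ we have $b\le a_1\le C$, and $a_2$ is comparable to $a_1$. Put $\lambda=1+\log(a_1/b)$. Since

$$\Gamma^{-1}(a_1)=a_1(a_1/b)^{-\nu/(1+\nu)},$$

the $k$th derivative of $\Gamma^{-1}(a_1)-a_1$ is $O(\nu\lambda a_1^{1-k})$. The derivatives of $\chi$ of order $k$ are $O(a_1^{-k})$. The bracket in $\Delta$ equals

$$\{\Gamma^{-1}(a_1)-a_1\}\int_0^1\partial_1K\big[a_1+z\{\Gamma^{-1}(a_1)-a_1\},a_2\big]dz,$$

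and the integral has derivatives of order $k$ that are $O(a_1^{-k})$. Leibniz's rule and $\lambda\le(a_1/b)^\sigma$ give, for every partial derivative of order $k\le\sigma+1$,

$$|\partial^k\Delta|\le C\nu\lambda a_1^{1-k}\le Cc_0\,a_1^{\sigma+1-k}.\tag{18}$$

The density $\partial_1\partial_2K$ is bounded below on a fixed compact set containing the support of $\chi$. By (18), $\partial_1\partial_2K^*>0$ for small $c_0$. Since $\Delta$ has compact support in the open quadrant, $K^*$ is a joint survival function with the same margins as $K$, and it satisfies (3). By (18) it also satisfies A4. The new model therefore belongs to $\mathcal P$ and has an exact life table.

For $t\ge3Bb$, the cutoff $\chi$ equals one near $(A_1^*,A_2)$. Hence $K^*\{\Gamma(a_1),a_2\}=K(a)$ for $a$ near $A(t,x)$. By (17) and the chain rule, $p_j^*=p_j$ for both causes, and $S^*(\tau\mid x)=S(\tau\mid x)$.

For $t<3Bb$, the ratios $A_1^*/A_1$ and $\partial_tA_1^*/\partial_tA_1$ are $1+O(\nu)$. Also $\partial_j\Delta(A_1^*,A_2)=O(\nu)$ by (18), and $-\partial_jK(A)\ge1/2$. So $p_j^*/p_j=1+O(\nu)$.

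The chi-squared divergence for one patient is thus at most

$$C\nu^2P(T<3Bb)\le C\nu^2b=Cc_0^2/n.$$

For small $c_0$, the total variation distance between the laws of the two samples is at most $1/2$.

On the other hand, for fixed $t>0$, (17) gives

$$\eta_1^*-\eta_1=\nu\Big\{\frac{\log n}{2\sigma+1}+O(1)\Big\}$$

uniformly in $x$. Since $G'$ is bounded away from zero on compact sets,

$$S_N(t\mid x)-S_N^*(t\mid x)\ge c_0\,\varepsilon\log n/C\qquad\text{for every }x.$$

The same separation holds for $\bar S_N(t)$. Moreover, $\|\varphi^*-\varphi\|=\nu\|\varphi\|$, and $\varphi\ne0$ by A5. Le Cam's two-point bound (Tsybakov, 2009, Theorem 2.2) gives lower bounds of order $\varepsilon\log n$ for $S_N(t\mid\cdot)$ and $\bar S_N(t)$, and of order $\varepsilon$ for $\varphi$.

*The term $\delta$.* This is the standard argument for non-parametric regression. Keep $K$ and $u$ fixed, so that the causes are independent. Choose a member $A$ of $\mathcal A$ of size $q$, let $m=\lceil n^{1/(2\alpha+q)}\rceil$, and let $\psi_1\ne0$ be smooth with compact support in $(0,1)^q$. Consider

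$$\varphi_\theta(x)=\varphi(x)+c_0m^{-\alpha}\sum_{j\in\{0,\dots,m-1\}^q}\theta_j\,\psi_1(mx_A-j),\qquad\theta_j\in\{0,1\}.$$

The perturbations have $C^\alpha$ norm at most $Cc_0$, and their $C^1$ norm tends to zero. All these models therefore belong to $\mathcal P$.

For both links, $\log G$ and $\log(-G')$ are Lipschitz on $(-\infty,\log M]$. The likelihood ratio of one patient, relative to $\varphi$, is thus $1+O(c_0m^{-\alpha})$. The Kullback–Leibler divergence of the sample is at most $Cnc_0^2m^{-2\alpha}\le Cc_0^2m^q$.

By the Varshamov–Gilbert lemma, at least $2^{m^q/8}$ of the vectors $\theta$ differ pairwise in at least $m^q/8$ coordinates. The corresponding functions $\varphi_\theta$ are separated by $c_0\delta/C$ in $L^2$, and so are their net survival functions at the fixed time $t$. For small $c_0$, the many-hypotheses bound (Tsybakov, 2009, Lemma 2.9 and Theorem 2.5) gives a lower bound of order $\delta$ for both.

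The larger of two lower bounds is at least half their sum, which completes the proof. ∎
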